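\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]

\newcommand\Bt{{\widetilde B}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\id{{\mathrm{id}}}
\newcommand\clspan{{\overline{\mathrm{span}}\,}}

\begin{document}

\title[A short proof of exactness]{A short proof of exactness for Cuntz--Pimsner C$^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema and Shlyakhtenko proved that the extended Cuntz--Pimsner algebra $E(H)$ of a Hilbert bimodule $H$ over a C$^*$--algebra $B$ is exact if and only if $B$ is exact. We give a short, elementary proof, by writing down an approximate factorization of the identity map of $E(H)$ through the compact operators on the Fock space. The corresponding result for the Cuntz--Pimsner algebra $O(H)$ then follows, as usual, from Kirchberg's theorem on quotients. We show that it also implies that theorem.
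\end{abstract}

\maketitle

\section*{Introduction and summary of results.}

Exactness of a C$^*$--algebra $A$ means that for every C$^*$--algebra $C$ and every closed ideal $J$ of $C$, the kernel of the map $A\otimes_{\min}C\to A\otimes_{\min}(C/J)$ is $A\otimes_{\min}J$. The book~\cite{BO} gives an account of the theory.

To a Hilbert bimodule $H$ over a C$^*$--algebra $B$, Pimsner~\cite{Pi} attached the \emph{extended Cuntz--Pimsner algebra} $E(H)$, also called the Toeplitz--Pimsner algebra, and its quotient $O(H)$, the \emph{Cuntz--Pimsner algebra}. The main theorem of Dykema and Shlyakhtenko's paper~\cite{DS} says that $E(H)$ is exact precisely when $B$ is. From it they deduced the same statement for $O(H)$, as well as exactness of reduced amalgamated free products of exact C$^*$--algebras.

The proof in~\cite{DS} enlarges $H$ so that $E(H)$ becomes a crossed product, by an endomorphism, of the fixed point algebra of a circle action. That algebra is then exhibited as an inductive limit of iterated split extensions. The proofs of Katsura~\cite[Theorem~7.1]{Ka} and of Brown and Ozawa~\cite[\S4.6]{BO} avoid the endomorphism, but keep the circle action and the chain of extensions. Another route combines the isomorphism $E(H)\otimes_{\min}C\cong E(H\otimes C)$ with the universal property of $E(H)$; for arguments of this kind see Isono~\cite{Is} and Katsoulis, Laca and Sehnem~\cite[\S3]{KLS}. The work then lies in the universal property, which Pimsner proves by means of the fixed point algebra, and Hirshberg~\cite{Hi} by means of a dilation and the Wold decomposition.

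In~\S\ref{sec:main} we give a proof that needs none of these tools. Let $S(y)=y\otimes1_H$ be the shift endomorphism on operators on the Fock space, let $D$ be multiplication by $r^n$ on tensors of length $n$, where $0<r<1$, and let $R_r(y)=\sum_{k\ge0}S^k(DyD)$. The proof rests on the identity
\[
R_r\bigl(y-S(y)\bigr)=(1-r^2)R_r(y)+r^2DyD.
\]
The left side shows that this map factors, on $E(H)$, through the compact operators on the Fock space, and that it tends to the identity as $r\to1$. The right side shows that it is completely positive. Exactness of $E(H)$ then follows from the definition. No separability, fullness or nondegeneracy assumptions are needed.

The ingredients have been used before. The pair $(\id,S)$, whose difference is compact on $E(H)$, is the one in Pimsner's KK--theory computation~\cite[\S4]{Pi}. The composite maps above are Poisson transforms in the sense of Popescu~\cite{Po} and of Muhly and Solel~\cite{MS}. Radial multipliers on Fock spaces are built from shifts and diagonal operators in~\cite{HR} and~\cite{HM}, and Ricard and Xu~\cite{RX} used radial multipliers to prove exactness of reduced free products. The closest earlier argument is that of Skalski and Zacharias~\cite{SZ}, who sum the shifts of finite sections of an operator. Their maps approximate the quotient map $E(H)\to O(H)$, and their result for $E(H)$ assumes that $H$ is finitely generated and that this map has a completely positive lifting. The point of the present paper is that factoring the Poisson transform through $\id-S$ gives the whole theorem at once.

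In~\S\ref{sec:quot} we pass to $O(H)$. Like~\cite{DS}, we use for this step Kirchberg's theorem on quotients of exact C$^*$--algebras, and we show that the statement for $O(H)$ contains that theorem as a special case. The elementary facts about exactness that we need are proved in~\S\ref{sec:prelim}.

\section*{Notation.}

Homomorphisms of C$^*$--algebras preserve adjoints, and $\otimes$ between C$^*$--algebras is the minimal tensor product. For a right Hilbert $B$--module $X$, we write $\Lc(X)$ for the adjointable operators and $\Kc(X)$ for the closed span of the operators $\theta_{\xi,\eta}:\zeta\mapsto\xi\langle\eta,\zeta\rangle$. Our reference for Hilbert modules is~\cite{La}.

\section{Preliminaries on completely bounded maps.}
\label{sec:prelim}

We use two textbook facts~\cite{Pa}. A completely positive map $\alpha$ on a unital C$^*$--algebra is completely bounded, with $\|\alpha\|_{\mathrm{cb}}=\|\alpha(1)\|$. A completely bounded map $\alpha:A\to A'$ induces, for every C$^*$--algebra $C$, a map $\alpha\otimes\id:A\otimes C\to A'\otimes C$ of norm at most $\|\alpha\|_{\mathrm{cb}}$.

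Recall also that a C$^*$--subalgebra $A_0$ of an exact C$^*$--algebra $A$ is exact. Indeed, if $z\in A_0\otimes C$ has image zero in $A_0\otimes(C/J)$, then $z\in A\otimes J$. Hence $z=\lim z(1\otimes u_\mu)\in A_0\otimes J$, where $(u_\mu)$ is an approximate unit of $J$.

The next two lemmas are well known; compare~\cite[\S3]{SZ}.

\begin{lemma}
\label{lem:factor}
Let $A$ and $A'$ be C$^*$--algebras, with $A'$ exact. Let $\Phi_\lambda:A\to A$ be a net of complete contractions converging pointwise in norm to the identity. Suppose that each $\Phi_\lambda$ is a finite sum of maps $\beta\circ\alpha$, where $\alpha:A\to A'$ and $\beta:A'\to A$ are completely bounded. Then $A$ is exact.
\end{lemma}

\begin{proof}
Let $q:C\to C/J$ be a quotient map and let $z\in A\otimes C$ satisfy $(\id\otimes q)(z)=0$. For $\alpha$ and $\beta$ as in the statement,
\[
(\id\otimes q)(\alpha\otimes\id)(z)=(\alpha\otimes\id)(\id\otimes q)(z)=0.
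\]
Thus $(\alpha\otimes\id)(z)\in A'\otimes J$, and $\beta\otimes\id$ carries this element into $A\otimes J$. Summing, we get $(\Phi_\lambda\otimes\id)(z)\in A\otimes J$. The contractions $\Phi_\lambda\otimes\id$ converge to the identity on elementary tensors, hence on all of $A\otimes C$. Therefore $z\in A\otimes J$.
\end{proof}

\begin{lemma}
\label{lem:compacts}
If $X$ is a Hilbert module over an exact C$^*$--algebra $B$, then $\Kc(X)$ is exact.
\end{lemma}

\begin{proof}
By perturbing an approximate unit of $\Kc(X)$, choose contractions $e_\lambda$, each a finite sum of operators $\theta_{\xi,\eta}$, such that $e_\lambda ye_\lambda\to y$ for all $y\in\Kc(X)$. The complete contraction $y\mapsto e_\lambda ye_\lambda$ is a finite sum of maps
\[
y\mapsto\theta_{\xi,\eta}\,y\,\theta_{\xi',\eta'}=\theta_{\xi\langle\eta,y\xi'\rangle,\,\eta'}.
\]
Such a map is the composite of $y\mapsto\langle\eta,y\xi'\rangle\in B$ and $b\mapsto\theta_{\xi b,\eta'}$. Both are completely bounded, being left and right multiplication by fixed elements of $\Kc(B\oplus X)$. Now apply Lemma~\ref{lem:factor} with $A'=B$.
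\end{proof}

\section{Exactness of the extended Cuntz--Pimsner algebra.}
\label{sec:main}

We first recall the construction from~\cite{Pi}. A Hilbert $B,B$--bimodule is a right Hilbert $B$--module $H$ with a left action given by a homomorphism $B\to\Lc(H)$. Put $H^0=B$, let $H^n$ be the $n$--fold tensor power of $H$ over $B$, and let $\Fc(H)=\bigoplus_{n\ge0}H^n$ be the Fock space. For $\xi\in H^m$, define $l(\xi)\in\Lc(\Fc(H))$ by $l(\xi)\zeta=\xi\otimes\zeta$, where tensoring with an element of $H^0$ means the module action. Then $l$ embeds $B$ in $\Lc(\Fc(H))$, and $E(H)$ is the C$^*$--algebra generated by $l(B)$ and $l(H)$. When $H$ is full, as is assumed in~\cite{DS}, the operators $l(H)$ alone generate $E(H)$.

We have $l(\xi)l(\eta)=l(\xi\otimes\eta)$, and $l(\xi)^*l(\eta)=l(\langle\xi,\eta\rangle)$ when $\xi$ and $\eta$ have the same length. Hence every product $l(\xi)^*l(\eta)$ is of the form $l(\zeta)$ or $l(\zeta)^*$, and
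\begin{equation}
\label{eq:span}
E(H)=\clspan\{l(\xi)l(\eta)^*\mid \xi\in H^m,\ \eta\in H^n,\ m,n\ge0\}.
\end{equation}

\begin{thm}[\cite{DS}]
\label{thm:main}
For every C$^*$--algebra $B$ and every Hilbert $B,B$--bimodule $H$, the algebra $E(H)$ is exact if and only if $B$ is exact.
\end{thm}

\begin{proof}
One direction holds because $B$ embeds in $E(H)$. For the other, suppose that $B$ is exact, so that $K=\Kc(\Fc(H))$ is exact by Lemma~\ref{lem:compacts}. Throughout the proof, $\xi\in H^m$ and $\eta\in H^n$ with $m,n\ge0$.

To allow for a degenerate left action, adjoin to $B$ a new unit acting as the identity on both sides of $H$, and let
\[
F=\Bt\oplus H\oplus H^2\oplus\cdots
\]
be the Fock space of $H$ over the resulting algebra $\Bt$. The operators $l(\xi)$ and $\theta_{\xi,\eta}$ are defined on $F$ by the same formulas, and they and their adjoints map $F$ into $\Fc(H)$. So if an element $x$ of the C$^*$--algebra they generate vanishes on $\Fc(H)$, then $xx^*=0$. We may therefore regard $E(H)$ and $K$ as C$^*$--subalgebras of $\Lc(F)$.

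Let $P_0,P_1,\ldots$ be the projections onto the summands of $F$. Note that $\theta_{\xi,\eta}=l(\xi)P_0l(\eta)^*$. Since $F=\Bt\oplus(F\otimes_{\Bt}H)$, the formula
\[
S(y)=0\oplus(y\otimes1_H)
\]
defines an endomorphism $S$ of $\Lc(F)$. Directly from the definition,
\[
S(1)=1-P_0,\qquad S(P_k)=P_{k+1},\qquad S(l(\xi))=l(\xi)S(1),
\]
and the last equality gives
\begin{equation}
\label{eq:S}
S\bigl(l(\xi)\,y\,l(\eta)^*\bigr)=l(\xi)\,S(y)\,l(\eta)^*,\qquad(y\in\Lc(F)).
\end{equation}

\begin{claim}
\label{claim:d}
The completely bounded map $\partial=\id-S$ sends $l(\xi)l(\eta)^*$ to $\theta_{\xi,\eta}$. In particular, $\partial(E(H))\subseteq K$.
\end{claim}

\begin{proof}
By~\eqref{eq:S} with $y=1$, we have $\partial(l(\xi)l(\eta)^*)=l(\xi)P_0l(\eta)^*$. The inclusion follows from~\eqref{eq:span}.
\end{proof}

Fix $0<r<1$ and let $D=\sum_{j\ge0}r^jP_j$.

\begin{claim}
\label{claim:R}
The series $R_r(y)=\sum_{k\ge0}S^k(DyD)$ converges pointwise on $F$ and defines a completely positive map $R_r:\Lc(F)\to\Lc(F)$. It sends $\theta_{\xi,\eta}$ to $r^{m+n}l(\xi)l(\eta)^*$. In particular, $R_r(K)\subseteq E(H)$.
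\end{claim}

\begin{proof}
The partial sums are completely positive maps, and they are uniformly bounded because
\[
\sum_{k=0}^NS^k(D^2)=\sum_{j\ge0}r^{2j}\sum_{k=0}^NP_{j+k}\le\frac1{1-r^2}.
\]
As $S^k(DyD)P_j=0$ for $k>j$, the series is a finite sum on each summand of $F$. Hence it converges pointwise on $F$, its sum has adjoint $R_r(y^*)$, and $R_r$ is completely positive. Finally, $D\theta_{\xi,\eta}D=r^{m+n}l(\xi)P_0l(\eta)^*$, so~\eqref{eq:S} gives
\[
R_r(\theta_{\xi,\eta})=r^{m+n}\sum_{k\ge0}l(\xi)P_kl(\eta)^*=r^{m+n}l(\xi)l(\eta)^*.\qedhere
\]
\end{proof}

\begin{claim}
\label{claim:ucp}
The map $R_r\circ\partial$ is unital and completely positive on $\Lc(F)$.
\end{claim}

\begin{proof}
It is unital because $R_r(\partial(1))=R_r(P_0)=\sum_{k\ge0}P_k=1$. From $DS(1)=rS(D)$ we get $DS(y)D=r^2S(DyD)$, and therefore $R_r(S(y))=r^2\bigl(R_r(y)-DyD\bigr)$. Thus
\[
R_r(\partial(y))=(1-r^2)R_r(y)+r^2DyD,
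\]
and the right side is completely positive in $y$.
\end{proof}

By Claims~\ref{claim:d} and~\ref{claim:R}, we have completely bounded maps
\[
E(H)\overset{\partial}{\longrightarrow}K\overset{R_r}{\longrightarrow}E(H)
\]
whose composite multiplies $l(\xi)l(\eta)^*$ by $r^{m+n}$. By Claim~\ref{claim:ucp} the composite is a complete contraction, so by~\eqref{eq:span} it converges pointwise in norm to the identity as $r\to1$. Lemma~\ref{lem:factor}, with $A'=K$, shows that $E(H)$ is exact.
\end{proof}

\section{The Cuntz--Pimsner algebra and quotients.}
\label{sec:quot}

In this section the left action of $B$ is assumed injective, as in~\cite{Pi} and~\cite{DS}. Let $\Jc\subseteq\Lc(\Fc(H))$ be the closure of the union of the algebras $\Lc(H^0\oplus\cdots\oplus H^N)$. Pimsner's algebra is $O(H)=E(H)/(E(H)\cap\Jc)$. If $x\in E(H)$ leaves every $H^n$ invariant, then its image in $O(H)$ has norm $\limsup_n\|x{\restriction}_{H^n}\|$. Injectivity of the left action makes $T\mapsto T\otimes1_H$ isometric on $\Lc(X)$ for every Hilbert $B$--module $X$; see~\cite[Chapter~4]{La}. In particular, $B$ embeds in $O(H)$.

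\begin{cor}[\cite{DS}]
\label{cor:O}
The algebra $O(H)$ is exact if and only if $B$ is exact.
\end{cor}

\begin{proof}
Kirchberg's theorem (\cite{Ki}, see also~\cite[\S9.4]{BO}) states that every quotient of an exact C$^*$--algebra is exact. With Theorem~\ref{thm:main}, it shows that $O(H)$ is exact when $B$ is. The converse holds because $B$ embeds in $O(H)$.
\end{proof}

Kirchberg's theorem played no part in the proof of Theorem~\ref{thm:main}. On the other hand, any proof of Corollary~\ref{cor:O} must use it or reprove it. This follows from the next proposition, since $A\oplus\Cpx$ is exact whenever $A$ is.

\begin{prop}
Let $I$ be a closed ideal of a C$^*$--algebra $A$ and let $B=A\oplus\Cpx$. There is a full Hilbert $B,B$--bimodule $H$, with injective left action, such that $A/I$ embeds in $O(H)$.
\end{prop}

\begin{proof}
Choose a representation $\rho$ of $A$, with kernel $I$, on a Hilbert space $V$. Let $H=A\oplus V\oplus\Cpx$, with
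\begin{align*}
\bigl\langle(x,v,t),(x',v',t')\bigr\rangle&=(x^*x',\,\langle v,v'\rangle+\bar tt'),\\
(x,v,t)(a,\lambda)&=(xa,\,\lambda v,\,\lambda t),\\
(a,\lambda)(x,v,t)&=(ax,\,\rho(a)v,\,\lambda t).
\end{align*}
This bimodule is full and its left action is injective. Given $a\in A$, write $a=a_1a_2^*$ and put
\[
\pi(a)=l\bigl((a,0)\bigr)-l\bigl((a_1,0,0)\bigr)\,l\bigl((a_2,0,0)\bigr)^*\in E(H).
\]
This operator acts on $H^0$ as multiplication by $(a,0)$, and on $H^n$, for $n\ge1$, as $0\oplus\rho(a)\oplus0$ on the first tensor factor. Hence $\pi:A\to E(H)$ is a well defined homomorphism, and the image of $\pi(a)$ in $O(H)$ has norm $\|\rho(a)\|$. The induced homomorphism $A\to O(H)$ therefore has kernel $I$.
\end{proof}

\end{document}
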